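\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cW}{\mathcal{W}}
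\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Integral points on complete intersections]{Integral points on complete intersections:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Marmon's bound for the density of
integral points on an affine complete intersection, with a slightly smaller
exponent. Points are counted modulo the cube of one prime instead of a
product of two. A single differencing step then leaves only geometric series,
and the Weil conjectures are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_r\in\ZZ[x_1,\ldots,x_n]$, where $1\le r<n$, have degrees
$d_1,\ldots,d_r\ge3$ and leading forms $F_1,\ldots,F_r$. Put $d=\max_i d_i$ and
\begin{align*}
X&=\Spec\ZZ[x_1,\ldots,x_n]/(f_1,\ldots,f_r),\\
Z&=\Proj\ZZ[x_1,\ldots,x_n]/(F_1,\ldots,F_r).
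\end{align*}
We write $N(X,B)$ for the number of $\vx\in\ZZ^n\cap[-B,B]^n$ at which all
the $f_i$ vanish, and $N(X,B,m)$ for the number at which they all vanish
modulo $m$. Any bound for the second quantity is a bound for the first, and
the modulus is at our disposal.

For $r=1$ and a non-singular leading form, Fujiwara \cite{Fujiwara} took $m$
prime and obtained $N(X,B)\ll_X B^{n-2+2/n}$. Heath-Brown \cite{HB} took
$m=pq$, a product of two primes, and reached the exponent $n-3+15/(n+5)$ with
his $q$-analogue of van der Corput's method. Marmon \cite[Thm.~1]{Marmon}
sharpened this and extended it to systems. He showed that if $Z$ is
non-singular of codimension $r$ over $\QQ$ and $n\ge4r+2$, then
\begin{equation}\label{eq:marmon}
N(X,B)\ll_{n,d}B^{n-3r+r^2\frac{13n-5-3r}{n^2+4nr-n-r-r^2}}(\log 2B)^{n/2}M^{2r+1}
\end{equation}
for $B\ge1$. Here $M=1+\sum_i\log\|F_i\|$, and $\|F\|$ is the largest absolute
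value of a coefficient of $F$. (We have normalized the logarithms so that
they cannot vanish.)

The proof of \eqref{eq:marmon} rests on the extensions of Deligne's theorem
\cite{Deligne} to singular varieties by Hooley \cite{Hooley} and Katz
\cite{Katz}. It also uses Zak's theorem on tangencies, an effective Bertini
theorem, and an asymptotic formula of Salberger for points in boxes. We know
of no other proof of \eqref{eq:marmon} in its full range. Later work has
aimed at smaller exponents, by iterating the differencing
\cite{Marmon4,MarmonMod} or, for hypersurfaces of high degree, by the
determinant method \cite{Verzobio}. For $r=1$, unpublished work of Salberger
reported in \cite{Marmon4} gives the exponent $n-3+9/(n+2)$.

In this paper we prove \eqref{eq:marmon} without any of the tools just
listed. From algebraic geometry we need only dimension theory, B\'ezout's
theorem and elimination. Subscripts $\QQ$ and $p$ denote base change to $\QQ$
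and $\FF_p$. From now on all implied constants depend only on $n$ and $d$.

\begin{thm}\label{thm:uniform}
Suppose that $Z_\QQ$ is non-singular of codimension $r$ in $\PP^{n-1}_\QQ$ and
that $n\ge4r+1$. Then, for $B\ge1$,
\[
N(X,B)\ll B^{n-3r+\frac{12r^2}{n+4r-1}}(\log 2B)^{n/2}M^{2r}.
\]
\end{thm}

\begin{rem*}
For all $n\ge4r+2$ this exponent is strictly smaller than the one in
\eqref{eq:marmon}. Indeed,
\begin{multline*}
(13n-5-3r)(n+4r-1)-12(n^2+4nr-n-r-r^2)\\
=(n-3r-5)(n+4r-1)+12r(r+1)
\end{multline*}
equals $20r^2-11r-3>0$ at $n=4r+2$, and increases from there on. So Theorem
\ref{thm:uniform} implies \eqref{eq:marmon}, even without the factor
$(\log2B)^{n/2}$.
\end{rem*}

We deduce Theorem \ref{thm:uniform} from an estimate modulo $p^3$.

\begin{thm}\label{thm:cube}
Let $n\ge3r$, and let $p>d$ be a prime such that $Z_p$ is non-singular of
dimension $n-1-r$. If $p\le2B+1\le p^2$, then
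\[
N(X,B,p^3)\ll B^np^{-3r}+B^{(n+1)/2}p^{(n-2r-1)/2}(\log p)^{n/2}.
\]
\end{thm}

The reason for this modulus is as follows. In \cite{HB} and \cite{Marmon} the
best prime $q$ is roughly of size $p^2$, and we replace it by $p^2$ itself.
On a residue class modulo $p$, every polynomial is linear modulo $p^2$ and
quadratic modulo $p^3$. After one differencing the exponential sums are
therefore geometric series. It remains to count how often a gradient is small
modulo $p$, and B\'ezout's theorem suffices for that.

Several ingredients are borrowed. The differencing is Heath-Brown's, and so
is the device of intersecting with a diagonal in Lemma \ref{lem:diagonal}
(see \cite[Lemma~2]{HB} and \cite[Lemma~3]{Marmon}). We keep the congruences
modulo $p^2$ while differencing; to our knowledge, the idea of retaining the
original congruence comes from the work of Salberger mentioned above. Lemma
\ref{lem:weighted} is a weighted form of the usual slicing bound
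\cite[Lemma~5]{Marmon}. That sums to prime power moduli can be treated by
Taylor expansion is classical and goes back to Sali\'e; see
\cite[Ch.~12]{IK}.

Sections \ref{sec:geometry} and \ref{sec:modp} contain the lemmas, and both
theorems are proved in Section \ref{sec:proof}. Marmon derives
\eqref{eq:marmon} from an asymptotic formula for $N(X,B,pq)$
\cite[Thm.~2]{Marmon}. We do not need that formula, but our lemmas also give
a shorter proof of it, with one error term fewer. This is done in the
Appendix, the only place where the theorems of Hooley, Katz and Bertini are
used.

\section{Preliminaries from Algebraic Geometry}\label{sec:geometry}

Let $k$ be an algebraically closed field. Algebraic sets are affine unless
stated otherwise. We use the dimension theorem and B\'ezout's theorem in the
following form \cite[\S I.7]{Hartshorne}. If a polynomial $g$ does not vanish
identically on an irreducible set $C$, then every component of $C\cap\{g=0\}$
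has dimension $\dim C-1$, and the degrees of these components add up to at
most $\deg g\cdot\deg C$. Since all components of a cone contain the origin,
it follows that
\begin{itemize}
\item[($*$)] a cone on which $t$ forms of positive degree have no common zero
other than $\vo$ has dimension at most $t$.
\end{itemize}

\begin{defn*}
A system $\vF=(F_1,\ldots,F_r)$ of forms of positive degrees over $k$ is
\emph{non-singular} if $\nabla F_1(\vx),\ldots,\nabla F_r(\vx)$ are linearly
independent whenever $\vF(\vx)=\vo$ and $\vx\ne\vo$. For polynomials
$\vf=(f_1,\ldots,f_r)$ and $g$, the \emph{critical set} is
\[
\Gamma(\vf;g)=\{\vx;\ \vf(\vx)=\vo,\
\operatorname{rank}(\nabla f_1(\vx),\ldots,\nabla f_r(\vx),\nabla g(\vx))\le r\}.
\]
\end{defn*}

By the Jacobian criterion, our hypotheses on $Z_\QQ$ and $Z_p$ say that $\vF$
is non-singular over $\overline\QQ$ and $\overline\FF_p$, respectively. The
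cone $\{\vF=\vo\}$ then has dimension $n-r$.

\begin{lem}\label{lem:elimination}
Given $n$ and the degrees of the forms, there are finitely many integer
polynomials $R_j$ in the coefficients of $\vF$ such that, over any $k$, the
system $\vF$ is non-singular if and only if some $R_j(\vF)$ is non-zero.
\end{lem}

\begin{proof}
Let $\Aff^N_\ZZ$ be the space of coefficients. The $F_i$ and the $r\times r$
minors of their Jacobian matrix define a closed subset of
$\Aff^N_\ZZ\times\PP^{n-1}_\ZZ$. Its image in $\Aff^N_\ZZ$ is closed
\cite[Thm.~II.4.9]{Hartshorne}, and we let the $R_j$ define that image.
\end{proof}

\begin{lem}\label{lem:leading}
Let $g_1,\ldots,g_t$ be polynomials with $\deg g_j\le\delta_j$, where
$\delta_j\ge1$, and let $G_j$ be the (possibly zero) part of $g_j$ of degree
$\delta_j$. Then
\[
\dim\{g_1=\cdots=g_t=0\}\le\dim\{G_1=\cdots=G_t=0\}.
\]
\end{lem}

\begin{proof}
The set on the right contains $\vo$. If the set on the left has a component
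of dimension $m\ge1$, then its projective closure meets the hyperplane at
infinity in dimension $m-1$. All $G_j$ vanish on the $m$-dimensional cone
over this intersection.
\end{proof}

Suppose that $\vf$ has leading forms $\vF$, that $\deg g\le\delta$ with
$\delta\ge2$, and that $G$ is the part of $g$ of degree $\delta$. Applying the
lemma to the $f_i$ and the minors that define $\Gamma(\vf;g)$, we get
\begin{equation}\label{eq:critical}
\dim\Gamma(\vf;g)\le\dim\Gamma(\vF;G).
\end{equation}

For $\va\in k^r$ write $f_\va=\sum_ia_if_i$. If $\va\ne\vo$, let $d_\va$ be the
largest $d_i$ with $a_i\ne0$, and put
\[
F_\va=\sum_{d_i=d_\va}a_iF_i,\qquad
s_\va(\vy)=\dim\Gamma(\vF;\vy\cdot\nabla F_\va)\quad(\vy\in k^n).
\]
The next lemma shows that $s_\va(\vy)$ is rarely large. We write $\nabla^2$
for the Hessian matrix, so that $\nabla(\vy\cdot\nabla F)=(\nabla^2F)\vy$.

\begin{lem}\label{lem:diagonal}
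Let $\vF$ be non-singular with degrees $3\le d_i<\operatorname{char}k$, and let
$\va\ne\vo$. Then
\[
S=\{(\vx,\vy)\in\Aff^{2n};\ \vx\in\Gamma(\vF;\vy\cdot\nabla F_\va)\}
\]
has dimension at most $n+1$.
\end{lem}

\begin{proof}
Renumber so that $a_1\ne0$ and $d_1=d_\va$. Replacing $F_1$ by $F_\va$ changes
neither the zero set of $\vF$ nor the span of its gradients, so we may assume
that $F_\va=F_1$. Consider the cone
\[
S'=\{(\vx,\vy);\ \vF(\vx)=\vo,\
\operatorname{rank}(\nabla^2F_1(\vx)\vy,\nabla F_2(\vx),\ldots,\nabla F_r(\vx))<r\}.
\]
Euler's identity gives $\nabla^2F_1(\vx)\vx=(d_1-1)\nabla F_1(\vx)$. As $\vF$
is non-singular, $S'$ meets the diagonal $\vx=\vy$ only at the origin. Hence
$\dim S'\le n$ by ($*$).

Now let $(\vx,\vy)\in S$. If $\vx=\vo$, then $(\vx,\vy)\in S'$, because
$\nabla^2F_1(\vo)=0$. Otherwise $\nabla^2F_1(\vx)\vy=\sum_ib_i\nabla F_i(\vx)$
for some $\vb\in k^r$, and Euler's identity shows that $(\vx,\vy-t\vx)\in S'$
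for $t=b_1/(d_1-1)$. Thus $S$ lies in the image of $S'\times\Aff^1$ under
$(\vx,\vy,t)\mapsto(\vx,\vy+t\vx)$.
\end{proof}

\section{Weighted Counts of Points over $\FF_p$}\label{sec:modp}

All point counts in the proofs of Theorems \ref{thm:uniform} and
\ref{thm:cube} come from the following lemma.

\begin{lem}\label{lem:weighted}
Let $V$ be an algebraic set over $k$ of dimension at most $v$, and let
$\varphi:V\to\Aff^m$ be a map with fibres $V_\vh=\varphi^{-1}(\vh)$. Suppose
that $V$ and $\varphi$ are given by $O(1)$ polynomials of degree $O(1)$ in
$O(1)$ variables. Let $\omega:k\to[0,1]$ have finite support, let
$K\ge\max(1,\sum_c\omega(c))$, and put
$\Omega(\vh)=\omega(h_1)\cdots\omega(h_m)$. Then
\[
\sum_{\vh:\,V_\vh\ne\emptyset}\Omega(\vh)K^{\dim V_\vh}\ll K^{v}.
\]
\end{lem}

\begin{proof}
For an algebraic set $W$ put $\mu(W)=\sum_C\deg(C)K^{\dim C}$, summed over the
irreducible components of $W$. We claim that for any polynomial $g$ of degree
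at most $D$, where $D\ge1$,
\[
\sum_{c}\omega(c)\,\mu(W\cap\{g=c\})\le D\mu(W).
\]
Since $\mu(W_1\cup W_2)\le\mu(W_1)+\mu(W_2)$, it is enough to treat
irreducible $W$. If $g$ is constant on $W$, only one $c$ contributes, and
$\omega(c)\le1$. If not, then $\mu(W\cap\{g=c\})\le DK^{-1}\mu(W)$ for every
$c$, by B\'ezout's theorem. This proves the claim.

Applying it to the $m$ coordinates of $\varphi$ in turn gives
$\sum_\vh\Omega(\vh)\mu(V_\vh)\ll\mu(V)$. Finally $\mu(V_\vh)\ge K^{\dim V_\vh}$
for non-empty $V_\vh$, and $\mu(V)\ll K^v$ by B\'ezout's theorem.
\end{proof}

Taking for $\varphi$ the inclusion of $V$ in $\Aff^m$, and for $\omega$ the
indicator function of a finite non-empty set $A\subset k$, we recover the
trivial bound
\begin{equation}\label{eq:trivial}
\#(V\cap A^m)\ll(\#A)^{v}.
\end{equation}

For the rest of this section, $\vf$ is as in the Introduction, $p>d$ is a prime
such that $\vF$ is non-singular over $k=\overline\FF_p$, and $H$ is an integer
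with $1\le H\le p$. We write $|\vy|=\max_j|y_j|$ and $e_p(t)=\exp(2\pi it/p)$.

\begin{lem}\label{lem:shifts}
For every non-zero $\va\in\FF_p^r$ we have
\[
\sum_{\vy\in\ZZ^n,\ |\vy|<H}H^{s_\va(\vy)}\ll H^{n+1}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:weighted} to the set $S$ of Lemma \ref{lem:diagonal} and
the projection $(\vx,\vy)\mapsto\vy$. The fibre over $\vy$ contains $(\vo,\vy)$
and has dimension $s_\va(\vy)$. Take $K=2H$, and let $\omega$ be the indicator
function of the residues of the integers in $(-H,H)$. Each residue class
contains at most $2^n$ of the vectors $\vy$, and the result follows.
\end{proof}

We now fix the weight that governs geometric series. For $c\in\FF_p$,
represented by an integer with $|c|<p/2$, put
\[
\omega(c)=\min\Bigl(1,\frac{p}{2H|c|}\Bigr),\qquad\omega(0)=1,
\]
and let $\omega$ vanish outside $\FF_p$. Let
$\Omega(\vh)=\prod_{j=1}^n\omega(h_j)$. If $\sB$ is a product of $n$ sets of at
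most $H$ consecutive integers, then
\begin{equation}\label{eq:geometric}
\Bigl|\sum_{\vz\in\sB}e_p(\vh\cdot\vz)\Bigr|\le H^n\Omega(\vh).
\end{equation}
Since $\sum_c\omega(c)\le1+(p/H)\log p$, Lemma \ref{lem:weighted} applies with
$K$ defined by
\[
HK=2p\log p.
\]

Let $\cW$ be the set of $\vw\in X(\FF_p)$ at which the $\nabla f_i(\vw)$ are
linearly independent. By Lemma \ref{lem:leading}, $\dim X_p\le n-r$, and the
locus in $X_p$ where the gradients are dependent is finite. So
\eqref{eq:trivial} gives
\begin{equation}\label{eq:W}
\#\cW\ll p^{n-r},\qquad\#(X(\FF_p)\setminus\cW)\ll1.
\end{equation}

\begin{lem}\label{lem:gradient}
\begin{itemize}
\item[(i)] For every non-zero $\vb\in\FF_p^r$,
\[
\sum_{\vw\in\cW}\Omega(\nabla f_\vb(\vw))\ll K^{n-r}.
\]
\item[(ii)] For every non-zero $\va\in\FF_p^r$ and every $\vy\in\FF_p^n$,
\[
\sum_{\vw\in\cW}\sum_{\vb\in\FF_p^r}
\Omega\bigl(\nabla^2f_\va(\vw)\vy+\nabla f_\vb(\vw)\bigr)\ll H^{s_\va(\vy)}K^n.
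\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The equations $\vF=\vo$, $\nabla F_\vb=\vo$ have no non-zero solution. By
Lemma \ref{lem:leading} and \eqref{eq:trivial}, each fibre of
$\nabla f_\vb:X_p\to\Aff^n$ therefore contains $O(1)$ points of $\cW$. Now apply
Lemma \ref{lem:weighted} to this map.

(ii) Put $g=\vy\cdot\nabla f_\va$ and $s=s_\va(\vy)$. Let $V=X_p\times\Aff^r$,
so that $\dim V\le n$, and let
$\varphi(\vw,\vb)=\nabla g(\vw)+\nabla f_\vb(\vw)$. The sum in question is
$\sum_\vh\Omega(\vh)\nu(\vh)$, where $\nu(\vh)$ is the number of points of
$\cW\times\FF_p^r$ in the fibre $V_\vh$.

We bound $\nu(\vh)$ in two ways, assuming that $V_\vh\ne\emptyset$. First,
$\nu(\vh)\ll p^{\dim V_\vh}$ by \eqref{eq:trivial}. Secondly, for each point
counted, $\vb$ is determined by $\vw$, and $\vw$ lies in
$\Gamma(\vf;g-\vh\cdot\vx)$. The polynomial $g-\vh\cdot\vx$ has degree at most
$d_\va-1$. As $d_\va-1\ge2$, its part of that degree is $\vy\cdot\nabla F_\va$,
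whatever $\vh$ is. So $\nu(\vh)\ll p^s$ by \eqref{eq:critical} and
\eqref{eq:trivial}. Since $p\le HK$, we conclude that
\[
\nu(\vh)\ll p^{\min(s,\dim V_\vh)}\le H^sK^{\dim V_\vh},
\]
and Lemma \ref{lem:weighted} finishes the proof.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $H=\lceil(2B+1)/p\rceil$, so that $H\le p$ and $H\asymp B/p$. Represent
each $\vw\in\FF_p^n$ by an integer vector in $[-B,-B+p)^n$, and each vector in
$\FF_p^r$ by one in $[0,p)^r$. Every point counted by $N(X,B,p^3)$ has the
form $\vw+p\vz$ with $\vw\in X(\FF_p)$ and $\vz\in\sC=\{0,\ldots,H-1\}^n$. By
\eqref{eq:W}, the classes $\vw\notin\cW$ contribute $O(H^n)$.

For $\vw\in\cW$, let $A_\vw$ be the set of $\vz\in\ZZ^n$ with
$\vf(\vw+p\vz)\equiv\vo\pmod{p^2}$, and put
\[
T(\vw,\va)=\sum_{\vz\in A_\vw\cap\sC}e_p\bigl(p^{-2}f_\va(\vw+p\vz)\bigr).
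\]
Orthogonality of characters gives
\begin{equation}\label{eq:start}
N(X,B,p^3)\le p^{-r}\sum_{\va\in\FF_p^r}\sum_{\vw\in\cW}|T(\vw,\va)|+O(H^n).
\end{equation}

By Taylor's formula, $A_\vw$ is defined by the linear congruences
\[
p^{-1}f_i(\vw)+\vz\cdot\nabla f_i(\vw)\equiv0\pmod p,\qquad i=1,\ldots,r.
\]
In particular it is a coset of a lattice $\Lambda_\vw$. We detect these
congruences by characters and use \eqref{eq:geometric}. For any box
$\sB\subseteq\sC$ and any $\vh\in\FF_p^n$, this gives
\begin{equation}\label{eq:linear}
\Bigl|\sum_{\vz\in A_\vw\cap\sB}e_p(\vh\cdot\vz)\Bigr|
\le p^{-r}H^n\sum_{\vb\in\FF_p^r}\Omega(\vh+\nabla f_\vb(\vw)).
\end{equation}

Consider first $\va=\vo$. We take $\vh=\vo$ in \eqref{eq:linear}, and use
\eqref{eq:W} for $\vb=\vo$ and Lemma \ref{lem:gradient}(i) for $\vb\ne\vo$.
Since $(\log p)^{n-r}\ll p^r$, we get
\begin{equation}\label{eq:zero}
\begin{aligned}
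p^{-r}\sum_{\vw\in\cW}T(\vw,\vo)&\ll H^np^{n-3r}+p^{-r}H^nK^{n-r}\\
&\ll H^np^{n-3r}+H^rp^{n-r}.
\end{aligned}
\end{equation}

Now let $\va\ne\vo$. Expand $|T(\vw,\va)|^2$ as a sum over pairs $\vz$,
$\vz+\vy$ in $A_\vw\cap\sC$. Then $\vy\in\Lambda_\vw$ and $|\vy|<H$. For each
such $\vy$, the variable $\vz$ runs over the points of $A_\vw$ in the box
$\sC\cap(\sC-\vy)$. Taylor's formula gives
\[
f_\va(\vw+p\vz)\equiv f_\va(\vw)+p\,\vz\cdot\nabla f_\va(\vw)
+\tfrac12p^2\,\vz\cdot\nabla^2f_\va(\vw)\vz\pmod{p^3}.
\]
Hence, with an integer $c$ independent of $\vz$,
\[
f_\va(\vw+p\vz+p\vy)-f_\va(\vw+p\vz)\equiv
c+p^2\,\vz\cdot\nabla^2f_\va(\vw)\vy\pmod{p^3}.
\]
The sum over $\vz$ can thus be estimated by \eqref{eq:linear}. Dropping the
condition $\vy\in\Lambda_\vw$ afterwards, we obtain
\[
|T(\vw,\va)|^2\le p^{-r}H^n\sum_{|\vy|<H}\sum_{\vb\in\FF_p^r}
\Omega\bigl(\nabla^2f_\va(\vw)\vy+\nabla f_\vb(\vw)\bigr).
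\]
Lemma \ref{lem:gradient}(ii) and Lemma \ref{lem:shifts} now yield
\[
\sum_{\vw\in\cW}|T(\vw,\va)|^2\ll p^{-r}(HK)^n\sum_{|\vy|<H}H^{s_\va(\vy)}
\ll H^{n+1}p^{n-r}(\log p)^n.
\]
By Cauchy's inequality and \eqref{eq:W},
\begin{equation}\label{eq:nonzero}
\sum_{\vw\in\cW}|T(\vw,\va)|\ll H^{(n+1)/2}p^{n-r}(\log p)^{n/2}.
\end{equation}

Insert \eqref{eq:zero} and \eqref{eq:nonzero} in \eqref{eq:start}. As $n\ge3r$,
the terms $H^n$ and $H^rp^{n-r}$ are absorbed, and
\[
N(X,B,p^3)\ll H^np^{n-3r}+H^{(n+1)/2}p^{n-r}(\log p)^{n/2}.
\]
Since $H\asymp B/p$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put
\[
P=(2B+1)^{\frac{n-1}{n+4r-1}},\qquad\text{so that}\qquad
B^nP^{-3r}\asymp B^{n-3r+\frac{12r^2}{n+4r-1}}.
\]
By Lemma \ref{lem:elimination}, some integer $R=R_j(\vF)$ is non-zero, and
$\vF$ is non-singular modulo every prime not dividing $R$. Clearly
$\log|R|\ll M$. Let $C$ be a sufficiently large constant, depending on $n$
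and $d$.

Suppose that $P\ge CM$. By Chebyshev's estimate $\sum_{P<p\le2P}\log p\gg P$,
there is a prime $p\nmid R$ in $(P,2P]$. We have $p>d$ and $p\le2B+1$ because
$P\ge C$, and $2B+1\le P^2<p^2$ because $n\ge4r+1$. So Theorem \ref{thm:cube}
applies. By the choice of $P$, both of its terms are
$O(B^nP^{-3r}(\log2B)^{n/2})$.

Suppose instead that $P<CM$. Lemma \ref{lem:leading} and \eqref{eq:trivial},
with $k=\overline\QQ$, give
\[
N(X,B)\ll B^{n-r}\ll B^nP^{-r}\ll B^nP^{-3r}M^{2r}.\qedhere
\]
\end{proof}

\appendix
\section*{Appendix. The Modulus $pq$}

Here we recover the asymptotic formula \cite[Thm.~2]{Marmon}. As there, we
rely on two consequences of Deligne's work.

\begin{itemize}
\item[(H)] \cite[Appendix, Thm.~1]{Hooley}. Let $Y$ be a complete intersection
of dimension $m$ in $\PP^n_{\FF_p}$, defined by forms of degree at most $d$.
If its singular locus has dimension at most $\sigma$, where $\sigma\ge-1$, then
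\[
\#Y(\FF_p)=1+p+\cdots+p^m+O(p^{(m+\sigma+1)/2}).
\]
\item[(K)] \cite[Thm.~4(1)]{Katz}. Let $q>d$ be prime and $0\le t<n$. Let
$u_1,\ldots,u_t,g$ in $\FF_q[x_1,\ldots,x_n]$ have degrees between $1$ and $d$,
and leading forms $\vU=(U_1,\ldots,U_t)$ and $G$. If the systems $\vU$ and
$(\vU,G)$ are non-singular, then
\[
\sum_{\vx\in\FF_q^n,\ \vu(\vx)=\vo}e_q(g(\vx))\ll q^{(n-t)/2}.
\]
\end{itemize}

Statement (K) is Katz's theorem for the complete intersection defined by the
homogenized $u_i$, in the case where both of his singular loci are empty.

In \cite{Marmon} the differenced polynomials define the variety, and the
phase is linear. We keep the variety $X_q$ and put the differenced polynomial
in the phase. Completing the sum then does not affect the leading form of the
phase. This removes the need for Zak's theorem, for an estimate over the dual
variety, and for a separate study of differenced varieties of the wrong
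dimension. The slicing and completion in the next proof follow \cite{HB},
\cite{Luo} and Salberger's appendix to \cite{Marmon}.

\begin{lem}\label{lem:box}
Let $q$, $t$ and $\vu$ be as in \textup{(K)}, with $\vU$ non-singular. Let
$g\in\FF_q[x_1,\ldots,x_n]$ have degree at most $\delta$, where
$2\le\delta\le d$. Let $G$ be its part of degree $\delta$, and put
$s=\dim\Gamma(\vU;G)$. If $2<2B+1<q$, then for every box
$\sB\subseteq[-B,B]^n$,
\[
\sum_{\substack{\vx\in\sB\cap\ZZ^n\\ \vu(\vx)\equiv\vo\ (q)}}e_q(g(\vx))
\ll B^sq^{(n-t-s)/2}(\log q)^n.
\]
\end{lem}

\begin{proof}
We have $0\le s\le n-t$. The claim follows from \eqref{eq:trivial} if $s=n-t$
or $q\ll1$, so assume that $s<n-t$ and that $q$ is large.

Work in $\PP^{n-1}$ over $\overline\FF_q$. The scheme $\{\vU=\vo\}$ is smooth.
Outside the projectivization of $\Gamma(\vU;G)$, which has dimension $s-1$,
the scheme $\{\vU=\vo,\ G=0\}$ is smooth of codimension $t+1$. A general linear
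space of codimension $s$ misses this exceptional set. By Bertini's theorem
\cite[Cor.~6.11]{Jouanolou} it meets both schemes transversally. So there are
linear forms $\vL=(L_1,\ldots,L_s)$ for which $(\vU,\vL)$ and $(\vU,\vL,G)$ are
non-singular.

By Lemma \ref{lem:elimination}, there is then a non-zero polynomial of degree
$O(1)$ in the coefficients of $\vL$ whose non-vanishing implies both
properties. It cannot vanish on a grid whose side exceeds its degree. We may
therefore take $\vL$ with integer coefficients of size $O(1)$.

Now $\vL$ takes $O(B^s)$ values $\vc$ on $\sB\cap\ZZ^n$. The indicator function
of the image of $\sB\cap\ZZ^n$ in $\FF_q^n$ has a Fourier expansion
$\sum_\vh\gamma_\vh e_q(\vh\cdot\vx)$, and summing geometric series gives
$\sum_\vh|\gamma_\vh|\ll(\log q)^n$. Our sum is therefore
\[
\ll B^s(\log q)^n\max_{\vc,\vh}
\Bigl|\sum_{\substack{\vx\in\FF_q^n\\ \vu(\vx)=\vo,\ \vL(\vx)=\vc}}
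e_q(g(\vx)+\vh\cdot\vx)\Bigr|.
\]
Since $s<n-t$, we have $G\ne0$. So the phase has leading form $G$ for every
$\vh$, and (K) applies.
\end{proof}

\begin{thm}\label{thm:pq}
Let $X$ and $Z$ be as in the Introduction. Let $p$ and $q$ be primes with
$p<2B+1<q$, and suppose that $Z_p$ and $Z_q$ are non-singular of dimension
$n-1-r$. Then
\begin{multline*}
N(X,B,pq)=\frac{(2B+1)^n}{p^rq^r}\\
+O\bigl(E(\log q)^{n/2}+B^np^{-(n+r-1)/2}q^{-r}+B^{n-1}p^{-r+1}q^{-r}\bigr),
\end{multline*}
where
\begin{multline*}
E=B^{n/2}p^{-r/2}q^{(n-r)/4}+B^{(n+1)/2}p^{-r/2}q^{(n-r-1)/4}\\
+B^{(n+1)/2}p^{(n-2r)/2}q^{-1/4}.
\end{multline*}
\end{thm}

\begin{proof}
We may assume that $q>d$, since otherwise $p$, $q$ and $B$ are all $\asymp1$.
Let $\sB=\ZZ^n\cap[-B,B]^n$. Let $\chi$ be the indicator function of the
condition $\vf(\vx)\equiv\vo\pmod q$, and put
\[
\rho(\vx)=\chi(\vx)-q^{-r}=q^{-r}\sum_{\vo\ne\va\in\FF_q^r}e_q(f_\va(\vx)).
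\]
Then
\begin{equation}\label{eq:split}
N(X,B,pq)=\sum_{\vw\in X(\FF_p)}\ \sum_{\vx\in\sB,\ \vx\equiv\vw\,(p)}
\bigl(q^{-r}+\rho(\vx)\bigr).
\end{equation}

The homogenized $f_i$ define a complete intersection $Y\subset\PP^n_{\FF_p}$
that is non-singular along its hyperplane section $Z_p$. So $Y$ has finitely
many singular points. Applying (H) to $Y$ and $Z_p$ gives
$\#X(\FF_p)=p^{n-r}+O(p^{(n-r+1)/2})$. Each class $\vw$ contains
$(2B+1)^np^{-n}+O((B/p)^{n-1})$ points of $\sB$. The summand $q^{-r}$ in
\eqref{eq:split} thus gives the main term and the last two error terms.

Put $H=\lceil(2B+1)/p\rceil\le q$ and $\sB_\vy=\sB\cap(\sB-p\vy)$. By Cauchy's
inequality, $\rho$ contributes $O((p^{n-r}\Sigma)^{1/2})$ to \eqref{eq:split},
where
\[
\Sigma=\sum_{\vw\in\FF_p^n}\Bigl(\sum_{\vx\in\sB,\ \vx\equiv\vw\,(p)}\rho(\vx)\Bigr)^2
=\sum_{|\vy|<H}\sum_{\vx\in\sB_\vy}\rho(\vx)\rho(\vx+p\vy).
\]
Use the first formula for $\rho(\vx)$ and the second for $\rho(\vx+p\vy)$. The
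last sum over $\vx$ becomes
\[
q^{-r}\sum_{\va\ne\vo}\Bigl(\sum_{\vx\in\sB_\vy}\chi(\vx)\,
e_q\bigl(f_\va(\vx+p\vy)-f_\va(\vx)\bigr)
-q^{-r}\sum_{\vx\in\sB_\vy+p\vy}e_q(f_\va(\vx))\Bigr).
\]
We apply Lemma \ref{lem:box} to both inner sums. In the first,
$\delta=d_\va-1$ and $G=p\,\vy\cdot\nabla F_\va$, so $s=s_\va(\vy)$, computed
over $\overline\FF_q$. In the second, $t=0$ and $G=F_\va$. The cone
$\{\nabla F_\va=\vo\}$ meets $\{\vF=\vo\}$ only at the origin, so here $s\le r$
by ($*$). As $B<q$, the second sum is $O(q^{(n+r)/2}(\log q)^n)$. Hence
\[
\Sigma\ll(\log q)^n\max_{\va\ne\vo}\sum_{|\vy|<H}
\bigl(q^{(n-r)/2}+B^{s_\va(\vy)}q^{(n-r-s_\va(\vy))/2}\bigr).
\]
The two summands agree when $s_\va(\vy)=0$. A geometric progression is largest
at one of its ends, so for $1\le s\le n-r+1$ we have
\[
B^sq^{(n-r-s)/2}\le H^sp^sq^{(n-r-s)/2}
\le H^s\bigl(pq^{(n-r-1)/2}+p^{n-r+1}q^{-1/2}\bigr).
\]
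Lemma \ref{lem:shifts}, with $q$ in place of $p$, now gives
\[
\Sigma\ll(\log q)^n\Bigl(H^nq^{(n-r)/2}
+H^{n+1}\bigl(pq^{(n-r-1)/2}+p^{n-r+1}q^{-1/2}\bigr)\Bigr).
\]
Since $H\asymp B/p$, it follows that $p^{n-r}\Sigma\ll E^2(\log q)^n$.
\end{proof}

\begin{rem*}
Theorem \ref{thm:pq} contains \cite[Thm.~2]{Marmon}, which assumes
$2p<2B+1<q-p$ and has the further error term
$B^{n/2}p^{(n-r)/2}(\log q)^{n/2}$.
\end{rem*}

\end{document}
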